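\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\cbb}{\mathbb C}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\ubb}{\mathbb U}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\cscr}{\mathscr C}
\newcommand*{\mscr}{\mathscr M}
\newcommand*{\pscr}{\mathscr P}
\newcommand*{\gev}[2]{\mathscr E_{#1;#2}}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\lino}[1]{\boldsymbol L(#1)}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}

\begin{document}
\title[Local properties of $m$-isometries]{Local properties of $m$-isometries without the theorems of Baire and Carlson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jab{\l}o\'nski, Jung and Stochel proved that being an $m$-isometry for some $m$ is a property of a bounded Hilbert space operator that can be tested on each vector separately. We give a short proof of their theorem in full, by reading off one coefficient of an explicit power series. We also prove their orthogonality criteria for generalized eigenvectors and for Jordan blocks, replacing Carlson's theorem by a comparison of degrees of polynomials.
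\end{abstract}
\maketitle

\section{Introduction and notation}

Let $T$ be a linear operator on a complex inner product space $\mscr$. Put
\begin{align*}
b_{T,m}(h)=\sum_{k=0}^m(-1)^{m-k}\binom mk\|T^kh\|^2,
\quad h\in\mscr,\ m=0,1,2,\ldots.
\end{align*}
For $m\geqslant1$, one calls $T$ an \emph{$m$-isometry} when $b_{T,m}$ vanishes identically. If $m\geqslant2$ and, in addition, $b_{T,m-1}$ does not vanish identically, the $m$-isometry is \emph{strict}. For a bounded operator on a Hilbert space we have
\begin{align*}
b_{T,m}(h)=\is{B_m(T)h}{h},\quad\text{where}\quad
B_m(T)=\sum_{k=0}^m(-1)^{m-k}\binom mk T^{*k}T^k,
\end{align*}
so the definition takes its usual form $B_m(T)=0$. These operators originate in the work of Agler \cite{Ag}. Agler and Stankus \cite[p.~389]{AS} identified them as those for which every sequence $\|T^nh\|^2$ is a polynomial in $n$ of degree less than $m$.

The main theorem of Jab{\l}o\'nski, Jung and Stochel \cite[Theorem~3.4]{JJS} shows that no common bound on the degrees has to be assumed. It gives four local conditions, each equivalent to $T$ being an $m$-isometry for some $m$, and describes the set of vectors of maximal degree. Their proof passes through three lemmas built on a polarization formula and the Baire category theorem. It also uses a previously published result on weighted shifts and the closedness of finite dimensional subspaces of topological vector spaces.

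We prove the whole theorem without these tools (see Theorem~\ref{local}). The essential implication comes from the curve
\begin{align*}
h(t)=g_0+tg_1+t^3g_2+t^7g_3+\cdots.
\end{align*}
Each number $b_{T,m}(g_k)$ is a coefficient of the power series $b_{T,m}(h(t))$. Thus vectors $g_m$ that violate one equation $b_{T,m}=0$ each can be combined into a single vector that violates all of them. Apart from absolute convergence, this step uses only that a nonzero power series has countably many zeros and that an interval is uncountable. The idea of such a curve comes from Klee's construction of overcomplete sequences \cite{Kl} (see also \cite[Lemma~3.2]{HR}), where a vector-valued power series is tested against linear functionals. To treat quadratic forms, we combine it with the familiar device of choosing exponents with distinct pairwise sums.

The other principal results of \cite{JJS}, Theorems~5.3 and~6.1, concern orthogonality of generalized eigenvectors and of Jordan blocks. There they are derived from Carlson's uniqueness theorem for entire functions of exponential type. We show that the linear independence of exponential polynomials is enough (see Theorems~\ref{orth} and~\ref{jordan}). Algebraic proofs of related orthogonality results were given by Agler, Helton and Stankus \cite[Lemma~19]{AHS} and by Le \cite[Proposition~2.4]{Le}. Both assume an operator identity, whereas Theorem~\ref{orth} has hypotheses on just one or two orbits. For elementary polynomial proofs of other facts about $m$-isometries, see Mackey \cite{Ma}.

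Section~\ref{Sec2} records two standard identities. Section~\ref{Sec3} contains the proof of the main theorem. Sections~\ref{Sec4} and~\ref{Sec5}, which do not depend on Section~\ref{Sec3}, deal with orthogonality. All references are given for credit or comparison, and no proof relies on them.

Our notation is close to that of \cite{JJS}, whose operator $\mathscr B_m(T)$ equals $(-1)^mB_m(T)$. We write $\nbb=\{1,2,\ldots\}$, $\zbb_+=\nbb\cup\{0\}$, $\tbb$ for the unit circle, and $\ubb=\{-1,1\}\times\{-\mathrm i,\mathrm i\}$. The linear operators on $\mscr$ form the algebra $\lino{\mscr}$, and the bounded ones on a complex Hilbert space $\hh$ form $\ogr{\hh}$. Finally, $\cscr_T(h)=\operatorname{span}\{T^nh\colon n\in\zbb_+\}$.

\section{\label{Sec2}Basic identities for $m$-isometries}

The two formulas of this section go back to \cite{AS}. Let $S$ be the shift $(S\gamma)_n=\gamma_{n+1}$ on complex sequences indexed by $\zbb_+$, and let $\triangle=S-I$. Take $T\in\lino{\mscr}$, $h\in\mscr$ and $\gamma_n=\|T^nh\|^2$. Expanding $(S-I)^m$ gives
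\begin{align}\label{diff}
(\triangle^m\gamma)_n=b_{T,m}(T^nh),\quad m,n\in\zbb_+.
\end{align}
As $\triangle$ lowers the degree of a nonzero polynomial, $b_{T,m}(h)=0$ whenever $\gamma_n$ is a polynomial in $n$ of degree less than $m$.

If $T$ is an $m$-isometry, then $\triangle^m\gamma=0$ by \eqref{diff}. Expanding $\gamma_n=((I+\triangle)^n\gamma)_0$ then gives
\begin{align}\label{newton}
\|T^nh\|^2=\sum_{k=0}^{m-1}\binom nk b_{T,k}(h),\quad n\in\zbb_+.
\end{align}
Here $\binom nk=n(n-1)\cdots(n-k+1)/k!$ is a polynomial in $n$ of degree $k$.

\section{\label{Sec3}Local tests for $m$-isometries}

Let $\{e_n\}_{n=0}^\infty$ be the canonical basis of $\ell^2$. For an injective $T\in\ogr{\hh}$ and $h\neq0$, define the weighted shift $W_{T,h}$, of norm at most $\|T\|$, by
\begin{align*}
W_{T,h}e_n=\frac{\|T^{n+1}h\|}{\|T^nh\|}\,e_{n+1},\quad n\in\zbb_+.
\end{align*}
The positivity of $B_{m-1}(T)$, which appears at the end of the next proof, was first noticed in \cite{AS}.

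\begin{thm}[{\cite[Theorem~3.4]{JJS}}]\label{local}
For $T\in\ogr{\hh}$, statements \textup{(i)--(v)} are equivalent\textup{:}
\begin{enumerate}
\item[(i)] $T$ is an $m$-isometry for some $m\in\nbb$,
\item[(ii)] $\|T^nh\|^2$ is a polynomial in $n$ for each $h\in\hh$,
\item[(iii)] $T$ is injective and, for each $h\neq0$, the shift $W_{T,h}$ is an $m_h$-isometry for some $m_h\in\nbb$,
\item[(iv)] there is a nonempty open set $\mathscr V\subseteq\hh$ such that each $h\in\mathscr V$ satisfies $\is{B_{m_h}(T)h}{h}=0$ for some $m_h\in\nbb$,
\item[(v)] for each $h\in\hh$, the restriction of $T$ to $\overline{\cscr_T(h)}$ is an $m_h$-isometry for some $m_h\in\nbb$.
\end{enumerate}
If $T$ is a strict $m$-isometry with $m\geqslant2$, then also
\begin{enumerate}
\item[(a)] for each $h\in\hh$, the polynomial $\|T^nh\|^2$ has degree at most $m-1$,
\item[(b)] the set $\mathscr F$ of vectors for which this degree is at most $m-2$ is closed and nowhere dense,
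\item[(c)] the set $\mathscr U$ of vectors for which it equals $m-1$ is open and dense.
\end{enumerate}
\end{thm}

\begin{proof}
(iv)$\Rightarrow$(i) Suppose (i) fails. For each $m\in\nbb$ choose a unit vector $g_m$ with $b_{T,m}(g_m)\neq0$. Take $g_0\in\mathscr V$ and put
\begin{align}\label{curve}
h(t)=\sum_{k=0}^\infty t^{2^k-1}g_k,\quad -1<t<1.
\end{align}
The series converges absolutely, so
\begin{align*}
b_{T,m}(h(t))=\sum_{j,k=0}^\infty\is{B_m(T)g_j}{g_k}\,t^{2^j+2^k-2},\quad -1<t<1.
\end{align*}
Since $2^j+2^k=2^{m+1}$ only for $j=k=m$, the coefficient of $t^{2^{m+1}-2}$ in this power series is $b_{T,m}(g_m)\neq0$. Its zeros in $(-1,1)$ are therefore isolated. Hence only countably many $t$ satisfy $b_{T,m}(h(t))=0$ for some $m\in\nbb$. But by (iv) every $t$ near $0$ does, because $h(t)\to g_0\in\mathscr V$ as $t\to0$. This is a contradiction.

(i)$\Rightarrow$(v)$\Rightarrow$(ii)$\Rightarrow$(iv) These follow, in order, from the definition, from \eqref{newton} applied to the restriction, and from \eqref{diff} with $\mathscr V=\hh$.

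(i)$\Rightarrow$(iii)$\Rightarrow$(iv) If $Th=0$, then $b_{T,m}(h)=(-1)^m\|h\|^2$, so (i) makes $T$ injective. For any injective $T$ and $h\neq0$, the shift $W=W_{T,h}$ satisfies $W^ke_n=\frac{\|T^{n+k}h\|}{\|T^nh\|}e_{n+k}$. Therefore
\begin{align*}
b_{W,m}(x)=\sum_{n=0}^\infty|x_n|^2\,\frac{b_{T,m}(T^nh)}{\|T^nh\|^2},
\quad x=\{x_n\}_{n=0}^\infty\in\ell^2,\ m\in\nbb.
\end{align*}
This shows that (i) implies (iii). Taking $x=e_0$ shows that (iii) implies (iv) with $\mathscr V=\hh$, the case $h=0$ being trivial.

Finally, let $T$ be a strict $m$-isometry with $m\geqslant2$. Formula \eqref{newton} gives (a). The coefficient of $n^{m-1}$ in it is $\is{B_{m-1}(T)h}{h}/(m-1)!$, which is nonnegative because $\|T^nh\|^2\geqslant0$ for all $n$. Thus $B_{m-1}(T)$ is a nonzero positive operator, and
\begin{align*}
\mathscr F=\{h\in\hh\colon\is{B_{m-1}(T)h}{h}=0\}=\ker B_{m-1}(T)
\end{align*}
is a proper closed subspace with complement $\mathscr U$. This gives (b) and (c).
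\end{proof}

\begin{rem}
If $\hh\neq\{0\}$ is separable, one curve serves for all operators. In \eqref{curve} let $\{g_k\}_{k=0}^\infty$ be dense in the unit sphere. Whenever $B_m(T)\neq0$, some coefficient $b_{T,m}(g_k)$ of $b_{T,m}(h(t))$ is nonzero. So, by the same argument, $T\in\ogr{\hh}$ is an $m$-isometry for some $m$ as soon as $\|T^nh(t)\|^2$ is a polynomial in $n$ for uncountably many $t\in(-1,1)$.
\hfill$\diamondsuit$
\end{rem}

\section{\label{Sec4}Generalized eigenvectors and orthogonality}

For $\alpha\in\tbb$, let $\pscr_\alpha$ be the space of sequences $\{\alpha^nq(n)\}_{n=0}^\infty$ with $q\in\cbb[x]$. The following classical fact about linear recurrences (cf.\ \cite[Section~4.1]{St}) takes the place of both Carlson's theorem and \cite[Lemma~5.2]{JJS}.

\begin{lem}\label{indep}
If $\alpha_1,\ldots,\alpha_r\in\tbb$ are distinct, then the sum $\pscr_{\alpha_1}+\cdots+\pscr_{\alpha_r}$ is direct.
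\end{lem}

\begin{proof}
On $\pscr_\alpha$, the map $S-\beta I$ replaces $q(x)$ by $\alpha q(x+1)-\beta q(x)$. This lowers the degree of a nonzero $q$ if $\beta=\alpha$ and preserves it otherwise. Suppose $u_1+\cdots+u_r=0$ with $u_j\in\pscr_{\alpha_j}$. For large $N$, the map $\prod_{j\neq i}(S-\alpha_jI)^N$ annihilates every $u_j$ with $j\neq i$ and is injective on $\pscr_{\alpha_i}$. Hence $u_i=0$.
\end{proof}

For $T\in\lino{\mscr}$ and $z\in\tbb$, write $\gev Tz=\bigcup_{k\in\nbb}\ker(T-zI)^k$. If $(T-zI)^kf=0$, then the binomial theorem gives
\begin{align}\label{orbit}
T^nf=z^n\sum_{l=0}^{k-1}\binom nl z^{-l}(T-zI)^lf,\quad n\in\zbb_+.
\end{align}
Consequently,
\begin{align}\label{cross}
\{\is{T^nf}{T^ng}\}_{n=0}^\infty\in\pscr_{z\bar w},
\quad f\in\gev Tz,\ g\in\gev Tw,\ z,w\in\tbb.
\end{align}
Like the proof in \cite{JJS}, ours starts by expanding $\|T^n(h_1+h_2)\|^2$.

\begin{thm}[{\cite[Theorem~5.3]{JJS}}]\label{orth}
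Let $T\in\lino{\mscr}$, $h_1\in\gev T{z_1}$ and $h_2\in\gev T{z_2}$, where $z_1,z_2\in\tbb$ and $z_1\neq z_2$. Put $c_n=\is{T^nh_1}{T^nh_2}$ for $n\in\zbb_+$.
\begin{enumerate}
\item[(i)] If $z_1=-z_2$ and $\|T^n(h_1+h_2)\|^2$ is a polynomial in $n$, then $\operatorname{Re}c_n=0$ for all $n$.
\item[(ii)] If $z_1=-z_2$ and, for some $(\epsilon_1,\epsilon_2)\in\ubb$, both sequences $\|T^n(\epsilon_kh_1+h_2)\|^2$, $k=1,2$, are polynomials in $n$, then $c_n=0$ for all $n$.
\item[(iii)] If $z_1\neq-z_2$ and $\|T^n(h_1+h_2)\|^2$ is a polynomial in $n$, then $c_n=0$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\alpha=z_1\bar z_2\neq1$. By \eqref{cross}, $c\in\pscr_\alpha$, $\bar c\in\pscr_{\bar\alpha}$, and each $\|T^nh_j\|^2$ is a polynomial in $n$. Since
\begin{align*}
c_n+\bar c_n=\|T^n(h_1+h_2)\|^2-\|T^nh_1\|^2-\|T^nh_2\|^2,
\end{align*}
we have $c+\bar c\in\pscr_1$ in cases (i) and (iii). Now apply Lemma~\ref{indep}. In case (i), $c+\bar c\in\pscr_1\cap\pscr_{-1}=\{0\}$. In case (iii), the numbers $1,\alpha,\bar\alpha$ are distinct, so $c=0$. In case (ii), part (i) applied to $\epsilon_kh_1$ and $h_2$ gives $\operatorname{Re}(\epsilon_kc_n)=0$ for $k=1,2$, that is, $\operatorname{Re}c_n=\operatorname{Im}c_n=0$.
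\end{proof}

\section{\label{Sec5}Jordan blocks}

For a nonzero $h\in\gev Tz$, the restriction of $T$ to $\cscr_T(h)$ is the sum of $zI$ and a nilpotent operator. It is called the \emph{Jordan block} of $T$ at $h$. The criterion for orthogonality of two such blocks now follows along the lines of \cite{JJS}, with \eqref{orbit} replacing the results on nilpotent perturbations used there.

\begin{thm}[{\cite[Theorem~6.1]{JJS}}]\label{jordan}
For $T,h_1,h_2,z_1,z_2$ as in Theorem~\textup{\ref{orth}}, statements \textup{(i)--(v)} are equivalent\textup{:}
\begin{enumerate}
\item[(i)] $\cscr_T(h_1)\perp\cscr_T(h_2)$,
\item[(ii)] $\|T^n(\epsilon T^jh_1+h_2)\|^2$ is a polynomial in $n$ for all $j\in\zbb_+$ and $\epsilon\in E$, where $E=\{1\}$ if $z_1\neq-z_2$, and $E=\{\epsilon_1,\epsilon_2\}$ for some $(\epsilon_1,\epsilon_2)\in\ubb$ if $z_1=-z_2$,
\item[(iii)] $\|T^n(f_1+h_2)\|^2$ is a polynomial in $n$ whenever $f_1\in\cscr_T(h_1)$,
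\item[(iv)] $\|T^n(f_1+f_2)\|^2$ is a polynomial in $n$ whenever $f_j\in\cscr_T(h_j)$, $j=1,2$,
\item[(v)] the restriction of $T$ to $\cscr_T(h_1)+\cscr_T(h_2)$ is an $m$-isometry for some $m\in\nbb$.
\end{enumerate}
\end{thm}

\begin{proof}
Formula \eqref{newton} gives (v)$\Rightarrow$(iv), and (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are specializations.

(ii)$\Rightarrow$(i) Theorem~\ref{orth}, applied to $T^jh_1$ and $h_2$ for all $j$, shows that $T^n\cscr_T(h_1)\perp T^nh_2$ for every $n$. On $\cscr_T(h_1)$ the operator $T$ is $z_1I$ plus a nilpotent operator, hence invertible. So $T^n\cscr_T(h_1)=\cscr_T(h_1)$, and (i) follows.

(i)$\Rightarrow$(v) Choose $k\in\nbb$ with $(T-z_jI)^kh_j=0$ for $j=1,2$. If $f_j\in\cscr_T(h_j)$, then $(T-z_jI)^kf_j=0$ as well. By (i) and \eqref{orbit},
\begin{align*}
\|T^n(f_1+f_2)\|^2=\|T^nf_1\|^2+\|T^nf_2\|^2
\end{align*}
is a polynomial in $n$ of degree at most $2k-2$. Hence $b_{T,2k-1}(f_1+f_2)=0$ by \eqref{diff}.
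\end{proof}

\end{document}
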